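\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The Adiabatic Limit of a Single Trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adiabatic invariance of the bulk-entropy along one trajectory of a
slowly driven Hamiltonian system. The initial point is fixed while the duration
of the process tends to infinity. For any number of degrees of freedom and of
other first integrals, a logarithmic moment condition on the spectrum of the
force implies invariance for almost every trajectory, outside a set of durations
of logarithmic density zero. For Anosov energy surfaces with two degrees of
freedom we treat every initial point at which an explicit integral is non-zero.
The exceptional durations then have exponentially small measure, but the limit
points of the final energy fill an interval, which we determine. Exceptional
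durations are shown to occur in all dimensions.
\end{abstract}

A thermally isolated system should keep its entropy when its parameters are
changed slowly. Hertz \cite{Hertz} identified the conserved quantity as the
phase volume below the energy surface. Rugh \cite{Rugh} extended the argument to
systems with other first integrals and posed the problem for a single orbit: fix
the initial point, traverse a parameter path in time $\Delta$, and decide whether
the final energy has a limit as $\Delta\to\infty$. He obtained the limit by
assuming that time averages along the driven orbit may be replaced by
micro-canonical ones. The pointwise form of the law is also used elsewhere
(cf.\ \cite{SK}).

The rigorous theorems answer a different question. Anosov \cite{An60} and Kasuga
\cite{Kasuga} proved that ergodicity makes the set of badly behaved initial
points small for each large $\Delta$. This set moves with $\Delta$, so a given
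point may belong to it again and again. We refer to Lochak and Meunier \cite{LM}
for this theory, and to Kifer \cite{Kifer} and Dolgopyat \cite{Dol} for sharper
estimates, still in measure, when the fast motion is hyperbolic. Bakhtin and
Kifer \cite{BK} and Korepanov et al.\ \cite{KKM} gave examples, built from
expanding maps, in which averaging fails at fixed initial conditions.

Our aim is to treat the problem as Rugh posed it. Section \ref{adia} gives an
adiabatic theorem for almost every trajectory, with no hyperbolicity assumption.
Section \ref{hyp} determines, for two degrees of freedom and Anosov surfaces,
both the typical and the extreme behaviour of each non-degenerate trajectory.
Section \ref{high} shows that in no dimension can the exceptional durations be
dispensed with.

\section{Micro-canonical ensembles}

Phase space is a symplectic manifold of dimension $2d$ with form $\omega$, and
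Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=dH$. We fix a smooth
parameter path and write $H_s$, $0\le s\le1$, for the Hamiltonian along it. There
may be other first integrals, $F=(F_1,\ldots,F_k)$, which do not depend on $s$.
They need not be in involution. We fix a regular value $I$, assume that
$M=\{F=I\}$ is connected, and let $m$ be the Liouville measure multiplied by
$\delta(I-F)$. The sets $\{(y,s)\in M\times[0,1]:H_s(y)\le E\}$ are assumed
compact.

Let $\phi_s^t$ be the flow of $H_s$ with $s$ frozen, and let
$g_s=\partial_sH_s$ be the force. The bulk-entropy and bulk-temperature are
\begin{equation}
 e^{S(E,s)}=m\{H_s\le E\},\qquad \frac1{T_\Omega}=\frac{\partial S}{\partial E}.
\end{equation}
Write $\bar g(E,s)$ for the micro-canonical average of $g_s$. On regular energy
surfaces, differentiating under the integral gives the first law of \cite{Rugh},
$\partial_sS=-\bar g/T_\Omega$. A curve $S(E,s)={\rm const}$ is called an
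adiabat.

The driven trajectory $\xi_\Delta(t)$ starts at $x$ and follows the Hamiltonian
$H_{t/\Delta}$. We assume that it exists for $0\le t\le\Delta$. This evolution
preserves $M$ and $m$. Let $E_\Delta(s)$ and $S_\Delta(s)$ be the energy and the
bulk-entropy at time $s\Delta$. Then
\begin{equation}
 E_\Delta'(s)=g_s(\xi_\Delta(s\Delta)),\qquad
 S_\Delta'(s)=G_s(\xi_\Delta(s\Delta)),\qquad
 G_s=\frac{g_s-\bar g}{T_\Omega},
 \label{drift}
\end{equation}
where $\bar g$ and $T_\Omega$ are evaluated at $(H_s,s)$. The function $G_s$ has
zero micro-canonical average. We measure the failure of invariance, and denote
frozen time averages, by
\begin{equation}
 D_\Delta(x)=\sup_{0\le s\le1}|S_\Delta(s)-S_\Delta(0)|,\qquad
 A_s^Tu=\frac1T\int_0^Tu\circ\phi_s^t\,dt .
\end{equation}
The letter $C$ stands for various constants.

\section{Adiabatic invariance}
\label{adia}

Let $J$ be a compact interval such that, for every $s$, the energy surfaces with
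entropy in $J$ are regular. Let $M_s$ be their union, and put
\begin{equation}
 B_p(T)=\int_0^1ds\int_{M_s}|A_s^TG_s|^p\,dm .
\end{equation}
Ergodicity gives $B_p(T)\to0$. A little more is enough for single trajectories.

\begin{theorem}
\label{one}
Suppose that $\int_1^\infty B_2(T)\,dT/T<\infty$. Then for almost every
$x\in M_0$ there is a set of durations $Z_x\subset[2,\infty)$ such that
\begin{equation}
 \lim_{\Delta\to\infty,\ \Delta\notin Z_x}D_\Delta(x)=0,\qquad
 \int_{Z_x}\frac{d\Delta}{\Delta\log\Delta}<\infty .
\end{equation}
In particular, $Z_x$ has logarithmic density zero. If instead
$\int_1^\infty B_p(T)\,dT<\infty$ for some $p\ge1$, the limit holds with
$\int_{Z_x}d\Delta/\Delta<\infty$, so that $Z_x$ has ordinary density zero.
\end{theorem}

To prove this, take a smooth function $\chi$, supported in the interior of $J$,
with $\chi(S)=S$ on a subinterval $J'$. Put $f_s=\chi(S(H_s,s))$ and
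$u_s=\partial_sf_s=\chi'G_s$. We use the classical corrector of averaging theory
(cf.\ \cite{LM}),
\begin{equation}
 \psi_s=\int_0^T(1-t/T)\,u_s\circ\phi_s^t\,dt,\qquad
 X_{H_s}\psi_s=A_s^Tu_s-u_s .
\end{equation}
The second identity follows by partial integration. Gronwall's inequality gives
$|\psi_s|+|\partial_s\psi_s|\le Ce^{LT}$ for some $L>0$. Along the driven
trajectory,
\begin{equation}
 \frac{d}{ds}\Big(f_s+\frac{\psi_s}{\Delta}\Big)
 =A_s^Tu_s+\frac{\partial_s\psi_s}{\Delta}.
\end{equation}
Hence $\rho_\Delta(x)=\sup_s|f_s(\xi_\Delta(s\Delta))-f_0(x)|$ satisfies
\begin{equation}
 \rho_\Delta(x)\le\int_0^1|A_s^Tu_s|(\xi_\Delta(s\Delta))\,ds+Ce^{LT}/\Delta .
\end{equation}
The factor $\chi'$ is constant along frozen orbits. Choose
$T=(\log\Delta)/2L$. By Jensen's inequality and the preservation of $m$,
\begin{equation}
 \int_{M_0}\rho_\Delta^p\,dm\le C\,B_p(T)+C\Delta^{-p/2}.
 \label{mean}
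\end{equation}

In the first case take $p=2$ and $d\nu=d\Delta/(\Delta\log\Delta)=dT/T$. In the
second take $d\nu=d\Delta/\Delta=2L\,dT$. The right-hand side of (\ref{mean}) is
then $\nu$-integrable at infinity. So $\int^\infty\rho_\Delta(x)^p\,d\nu<\infty$
for almost every $x$. For such an $x$ there is a function $\delta(\Delta)\to0$
with $\int^\infty(\rho_\Delta/\delta)^p\,d\nu<\infty$. The set
$Z_x=\{\rho_\Delta>\delta(\Delta)\}$ has finite $\nu$-measure, and Kronecker's
lemma gives the statements on densities.

Finally, suppose that $S_\Delta(0)$ lies in the interior of $J'$. If
$\rho_\Delta$ is smaller than the distance from $S_\Delta(0)$ to the ends of
$J'$, then $S_\Delta$ never leaves $J'$, and $D_\Delta=\rho_\Delta$. Countably
many intervals $J'$ exhaust the interior of $J$, which completes the proof.

The first hypothesis involves one correlation function only. Define $\sigma$, the
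power spectrum of the force, by
\begin{equation}
 \int e^{i\alpha t}d\sigma(\alpha)={\cal K}(t)
 =\int_0^1ds\int_{M_s}G_s\cdot G_s\circ\phi_s^t\,dm .
\end{equation}
Then $B_2(T)=\int\big(\sin(\alpha T/2)/(\alpha T/2)\big)^2d\sigma$. Integrating
against $dT/T$ shows that the hypothesis is equivalent to
\begin{equation}
 \int_{|\alpha|<1}\log\frac1{|\alpha|}\,d\sigma(\alpha)<\infty .
\end{equation}
For comparison, ergodicity gives $\sigma\{0\}=0$. Since
$B_2(T)\le\frac2T\int_0^T|{\cal K}|$, a decay as slow as
${\cal K}(t)=O((\log t)^{-1-\gamma})$, $\gamma>0$, suffices. The second
hypothesis holds when fourth moments have their diffusive size,
$B_4(T)=O(T^{-2})$.

\section{Hyperbolic surfaces}
\label{hyp}

From now on there are no other first integrals. If they generate a free torus
action, the results may be applied to the reduced system. We assume that for
$(E,s)$ in a rectangle $[E_1,E_2]\times[0,1]$ the energy surface is regular and
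connected and carries an Anosov flow. Its strong stable and unstable bundles are
denoted by $N^{\rm st}$ and $N^{\rm un}$. We use three standard facts about such
flows \cite{An67,Plante}: they are ergodic, every weak stable leaf is dense, and
weak stable holonomies between unstable leaves are absolutely continuous.

Let $g_+(E,s)$ and $g_-(E,s)$ be the largest and the smallest average of $g_s$
over invariant probability measures on the surface. These functions are
Lipschitz. Indeed, by structural stability, nearby flows are obtained from a
fixed one by a homeomorphism $h$ and a time change of density $\tau>0$. Both
depend in a $C^1$ way on $(E,s)$ in the uniform norm \cite[Appendix A]{LMM}. Thus
$g_+=\max_\mu\int\tau\,g_s\circ h\,d\mu/\int\tau\,d\mu$, where $\mu$ runs over a
fixed set of measures, and likewise for $g_-$. We define $E_\pm(s)$ by
\begin{equation}
 E_\pm'=g_\pm(E_\pm,s),\qquad E_\pm(0)=H_0(x),
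 \label{extreme}
\end{equation}
and assume that both curves stay in $(E_1,E_2)$.

The relevant property of the initial point is expressed by an integral of
Melnikov type. It defines a linear form on $N_x^{\rm st}$, continuous in $x$:
\begin{equation}
 w_x(\eta)=\int_0^\infty t\;dg_0(D\phi_0^t\,\eta)\,dt .
 \label{mel}
\end{equation}

\begin{theorem}
\label{two}
Let $d=2$, and let $x$ be any point with $w_x\ne0$.

(a) For every $\delta>0$ there is $c>0$ such that, for all large $R$,
\begin{equation}
 {\rm Leb}\{\Delta\in[R,R+1]:D_\Delta(x)>\delta\}\le e^{-cR}.
\end{equation}

(b) As $R\to\infty$, the sets $\{E_\Delta(1):R\le\Delta\le R+1\}$ converge in the
Hausdorff distance to the interval $[E_-(1),E_+(1)]$.
\end{theorem}

By (a), the bulk-entropy is conserved as $\Delta\to\infty$ outside a set of
finite Lebesgue measure. By the Borel--Cantelli lemma it is also conserved along
$\Delta=\Delta_0+n$, $n\in\mathbb N$, for almost every $\Delta_0$.

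Part (b) decides when the unrestricted limit exists. Since
$g_-\le\bar g\le g_+$, the entropy is non-decreasing along $E_+$ and
non-increasing along $E_-$. Hence $E_-(1)=E_+(1)$ precisely when $g_+=g_-$ all
along the adiabat through the initial surface. In that case every trajectory
obeys the adiabatic law, by (\ref{apriori}) below. If two invariant measures on
one of these surfaces give different averages of the force, then
\emph{no trajectory with $w_x\ne0$ has an adiabatic limit}.

The condition $w_x\ne0$ is open. In any dimension it holds at almost every point
where $dg_0|_{N^{\rm st}}\ne0$. To see this, put
$W(t)=w_{\phi_0^tx}(D\phi_0^t\eta)$. Then $W''(t)=dg_0(D\phi_0^t\eta)$. So each
orbit meets the set $\{w=0,\ dg_0|_{N^{\rm st}}\ne0\}$ at isolated times only,
and by Fubini's theorem this set is null on each surface.

Moreover, an arbitrarily small change of $g_0$ makes
$dg_0|_{N^{\rm st}}\ne0$ almost everywhere. Let $e_1,\ldots,e_n$ be smooth
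functions whose differentials span the cotangent spaces over the surfaces
concerned. At each point, $d(g_0+\sum b_ie_i)$ vanishes on $N^{\rm st}$ only for
$b$ in a proper affine subspace. Fubini's theorem shows that almost every $b$
will do.

We turn to the proof of Theorem \ref{two}. We shall see that the end points of
the trajectories, parametrized by the duration, form an unstable curve. The first
three steps are valid for all $d$.

\medskip\noindent{\em 1. A priori bounds.}
On one surface, $\max A_s^Tg_s\to g_+$ as $T\to\infty$, because limits of
empirical measures are invariant. An inequality $A_s^Tg_s<g_++\delta$ for one $T$
persists on nearby surfaces. Cutting time into blocks, it gives the bound
$g_++2\delta$ there for all large $T$. By compactness one $T$ serves for the
whole rectangle. The same applies to $g_-$.

Over a fixed time $T$, driven and frozen orbits differ by $O(1/\Delta)$. The
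functions $E_\Delta$ are equi-Lipschitz while they stay in the rectangle. By
(\ref{drift}), any limit $E(s)$ of them satisfies
$g_-(E,s)\le E'\le g_+(E,s)$. Comparison with (\ref{extreme}) gives
\begin{equation}
 E_-(s)-o(1)\le E_\Delta(s)\le E_+(s)+o(1),
 \label{apriori}
\end{equation}
uniformly in $s$ and in the point on the initial surface. In particular, for
large $\Delta$ the trajectory never leaves the rectangle.

\medskip\noindent{\em 2. Cones.}
Put $\varepsilon=1/\Delta$ and extend $H_s$ slightly beyond $[0,1]$. Let $\Psi^t$
be the flow on $\hat M=M\times\mathbb R^2$ given by
\begin{equation}
 \dot y=X_{H_s}(y),\qquad \dot s=\varepsilon,\qquad \dot\varepsilon=0 .
\end{equation}
The points over the rectangle with $\varepsilon=0$ form a compact invariant set
$\Lambda$. Along $\Lambda$, the variations of $\varepsilon$, $s$ and the energy
obey
\begin{equation}
 \frac{d}{dt}\delta\varepsilon=0,\qquad
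 \frac{d}{dt}\delta s=\delta\varepsilon,\qquad
 \frac{d}{dt}\delta H=g_s\,\delta\varepsilon .
\end{equation}
The vector field $X_{H_s}$ is invariant and $N^{\rm st}$ is contracted. So the
derivative induced on $T\hat M/N^{\rm un}$ grows at most polynomially for $t>0$,
while $N^{\rm un}$ is expanded exponentially. The graph transform therefore
yields a continuous invariant complement $N^{\rm cs}$ of $N^{\rm un}$, on which
the growth is at most polynomial.

Fix a Riemannian metric on $\hat M$. For $0<\theta\le1$ define the cone
${\cal C}_\theta=\{|v^{\rm cs}|\le\theta|v^{\rm un}|\}$, using at
$(y,s,\varepsilon)$ the splitting at $(y,s,0)$. Let $P=\Psi^{T_0}$ with $T_0$
large. For each $\theta$ and all sufficiently small $\varepsilon$,
\begin{equation}
 DP\,{\cal C}_\theta\subset{\cal C}_{\theta/2},\qquad
 |DP\,v|\ge4|v|\quad(v\in{\cal C}_\theta).
 \label{cone}
\end{equation}
This holds with room to spare on $\Lambda$ and extends by continuity.

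\medskip\noindent{\em 3. The curve of durations.}
Consider the curve $\varepsilon\mapsto(x,0,\varepsilon)$. At $\varepsilon=0$ the
image of its tangent vector under $D\Psi^t$ is $(\zeta(t),t,1)$, where
\begin{equation}
 \zeta(t)=\int_0^tr\,D\phi_0^{t-r}X_{g_0}(\phi_0^rx)\,dr .
\end{equation}
The frozen flow is symplectic. Hence for $\eta\in N_x^{\rm st}$,
\begin{equation}
 \omega(\zeta(t),D\phi_0^t\eta)=\int_0^tr\,dg_0(D\phi_0^r\eta)\,dr
 \longrightarrow w_x(\eta).
\end{equation}
Choose $\eta$ with $w_x(\eta)\ne0$. Since $D\phi_0^t\eta$ decays exponentially,
$\zeta(t)$ grows exponentially. The tangent vector is thus not in $N^{\rm cs}$,
and at some time $t_1$ its image lies in the interior of ${\cal C}_\theta$. By
continuity this remains true for all small $\varepsilon$.

Let $I_R=[1/(R+1),1/R]$. For large $R$, the curve $\Psi^{t_1}(x,0,I_R)$ is
tangent to ${\cal C}_\theta$ and has length of order $R^{-2}$. By (\ref{cone}),
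it reaches unit length after a further time $O(\log R)$.

\medskip\noindent{\em 4. Distortion.}
Now let $d=2$, so that $N^{\rm un}$ is a line. Let $\lambda$ be the expansion of
$DP$ along it at a given point. At that point $\|DP\|\le C\lambda$, and
$|DP\,v|\ge\lambda|v|/C$ on ${\cal C}_1$, with $C$ independent of $T_0$. We may
therefore choose $T_0$ so that $\|DP\|\,|v|^2\le\frac12|DP\,v|^2$ on
${\cal C}_1$.

For a parametrized curve $\Gamma$ tangent to the cone, put
$\kappa=|\Gamma''|/|\Gamma'|^2$, where the second derivative is covariant. From
$(P\circ\Gamma)''=DP\,\Gamma''+\nabla DP(\Gamma',\Gamma')$ we get
\begin{equation}
 \kappa(P\circ\Gamma)\le\tfrac12\kappa(\Gamma)+K
 \label{curv}
\end{equation}
for some constant $K$. Call a curve \emph{admissible} if it is tangent to
${\cal C}_\theta$, satisfies $\kappa\le4K$, and has length between $1$ and $2$.
The derivative of $\log|\Gamma'|$ with respect to arc length is at most $\kappa$.
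So on an admissible curve, parameter length and arc length are proportional up to
a bounded factor.

By (\ref{cone}) and (\ref{curv}), every iterate of an admissible curve can be cut
into admissible curves. The same is true of the curve of durations after a time
$O(\log R)$.

\medskip\noindent{\em 5. One block of time.}
We claim that for every $\delta\in(0,1)$ there are $\theta$, $\varepsilon_0$ and
$T_1$ with the following property. To every admissible curve $\Gamma$ over the
rectangle, with $0\le\varepsilon\le\varepsilon_0$, one can assign a multiple $T$
of $T_0$, $1/\delta\le T\le T_1$, such that:

(i) the mean of $|\int_0^TG\circ\Psi^t\,dt|$ over the parameter of $\Gamma$ is at
most $\delta T$;

(ii) for each sign, $\Gamma$ contains a point at which
$\frac1T\int_0^Tg\circ\Psi^t\,dt$ is within $\delta$ of all the values that
$g_\pm$ takes on $\Gamma$.

Suppose not. Take counterexamples with $\theta,\varepsilon_0\to0$ and
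$T_1\to\infty$, and rescale their parameters affinely to $[0,1]$. By the bound on
$\kappa$, a subsequence converges in $C^1$ to a regular curve in $\Lambda$
tangent to $N^{\rm un}$. This limit is a segment of an unstable leaf in a single
energy surface.

On that surface, the points whose forward average of $G$ tends to zero have full
measure and form a union of weak stable leaves. By absolute continuity they have
full measure in the segment. Next, $g_+$ is attained by an ergodic measure, so it
is the forward average of $g$ at some point. The weak stable leaf of that point
is dense, and hence crosses the segment. The crossing point has the same forward
average. The same argument applies to $g_-$.

Thus (i) and (ii) hold for the limit curve, with $\delta/2$, for all large $T$.
Fix one such multiple of $T_0$. By continuity, (i) and (ii) hold with this $T$
for late members of the subsequence. This contradiction proves the claim.

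We need one more observation. Cut $\Psi^T\Gamma$ into admissible pieces. By
(\ref{cone}), the preimage of a piece under $P^j$ has length at most
$2\cdot4^{-j}$. Consequently,
\begin{equation}
 \int_0^TG\circ\Psi^t\,dt\ \mbox{ and }\ \int_0^Tg\circ\Psi^t\,dt\
 \mbox{ vary by at most }\ C\le C\delta T
 \label{osc}
\end{equation}
over the part of $\Gamma$ that corresponds to one piece. Here and below, $C$ does
not depend on $\delta$ or $R$.

\medskip\noindent{\em 6. Conclusion.}
Fix $\delta$ and let $R$ be large. After the initial time $O(\log R)$, cut the
curve of durations into admissible pieces. Evolve each piece for its assigned
time, cut again, and continue until the elapsed time exceeds $R-T_1$. This
produces successively finer partitions ${\cal F}_j$ of $I_R$. The length $\ell_j$
of the $j$th block of time is ${\cal F}_j$-measurable, and $\sum_j\ell_j\le R$.
There are at most $R$ blocks.

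Give $I_R$ normalized Lebesgue measure. Let $Y_j$ be the supremum of
$|\int G\,dt|$, the integral being taken over the $j$th block and the supremum
over an atom of ${\cal F}_{j+1}$. Set $Y_j=\ell_j=0$ once the construction has
stopped. By (i) and (\ref{osc}),
\begin{equation}
 0\le Y_j\le CT_1,\qquad \mathbb E[Y_j\,|\,{\cal F}_j]\le C\delta\,\ell_j .
\end{equation}
Azuma's inequality shows that $\sum_jY_j\le(C+1)\delta R$ outside a set of
probability $\exp(-\delta^2R/CT_1^2)$. By (\ref{drift}),
\begin{equation}
 D_\Delta(x)\le\frac1R\Big(\sum_jY_j+O(\log R+T_1)\Big).
\end{equation}
Normalized Lebesgue measures in $\varepsilon$ and in $\Delta$ are comparable, and
$\delta$ is arbitrary. This proves (a).

For (b), keep at each stage the piece that contains the point given by (ii) for
the plus sign. The corresponding parameter intervals are nested. Take
$\varepsilon$ in the last one. By (\ref{osc}), on every block the mean slope of
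$E_\Delta$ is within $C\delta$ of $g_+(E_\Delta(s),s)$, evaluated at the start of
the block. The blocks have length $O(T_1/R)$ in $s$ and cover all of $[0,1]$
except a part of length $o(1)$. Since $g_+$ is Lipschitz, Gronwall's inequality
gives
\begin{equation}
 |E_\Delta(1)-E_+(1)|\le C\delta+o(1).
\end{equation}
The minus sign gives another $\Delta\in[R,R+1]$ with $E_\Delta(1)$ equally close
to $E_-(1)$. The final energy is continuous in $\Delta$, so it takes all
intermediate values. Together with (\ref{apriori}), this proves (b).

\medskip
Admissible curves are the standard pairs of Dolgopyat (cf.\ \cite{Dol}).
Transferring typical behaviour from phase space to a parameter by means of a
transversality condition is familiar in one-dimensional dynamics
(cf.\ \cite{Sch}). Exponential estimates in measure, as in \cite{Kifer}, lead by
Fubini's theorem to (a) for almost every $x$, but identify no such point.
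Gelfreich and Turaev \cite{GT} produced anomalous energy growth by choosing the
initial point so that the orbit follows selected periodic orbits. In (b) the
initial point is prescribed and only the duration is free.

\section{Higher dimensions}
\label{high}

When $d>2$, a curve need not meet a given stable leaf, and step 5 breaks down.
A curve can still be steered away from a small obstacle, as in constructions of
non-dense orbits (cf.\ \cite{Dol97}).

\begin{theorem}
\label{three}
Let $d\ge2$ and let $\Sigma$ be an Anosov energy surface of $H_0$. There is an
open ball $B$, centred on $\Sigma$, with the following property. Suppose that
$H_s$ is sufficiently $C^2$-close to the constant path, as a function of $(y,s)$
near $\Sigma$. Let $x$ be close to $\Sigma$, with $w_x\ne0$. Then for every large
$R$ there is a duration $\Delta\in[R,R+1]$ for which $\xi_\Delta$ spends only a
time $O(\log R)$ in $B$.
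\end{theorem}

For the proof we take $T_0$ and the cones ${\cal C}_1$ from the constant path.
Call an arc \emph{unstable} if all its chords, read through the exponential map,
lie in ${\cal C}_1$. By (\ref{cone}) there is $\ell>0$ such that $P$ maps any
unstable arc of diameter at most $3\ell$ to an unstable arc, and stretches its
chords by a factor of at least $3$. This persists for nearby paths and small
$\varepsilon$. The energy stays close to that of $\Sigma$, because $g_s$ is
small.

Choose a non-periodic point $z\in\Sigma$. The set
\begin{equation}
 V=\{(\phi_0^{-t}z,s,0):0\le t\le T_0,\ 0\le s\le1\}
\end{equation}
is a compact embedded surface, tangent to the bundle $N^{\rm cs}$ of the constant
path. After reducing $\ell$, no non-zero chord of $V$ of length at most $3\ell$
lies in ${\cal C}_1$. By compactness, $V$ has a neighbourhood $U$ such that any
chord in ${\cal C}_1$ of length at most $3\ell$, with both ends in $U$, is
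shorter than $\ell/2$.

Call a point bad if its orbit visits $B$ within time $T_0$. Choose the ball $B$
around $z$ so small that all bad points lie in $U$, for all nearby paths and all
small $\varepsilon$.

Consider an unstable arc of diameter $3\ell$. If it contains a bad point $y$,
then all its bad points are at distance less than $\ell/2$ from $y$. Some point
of the arc is at distance at least $3\ell/2$ from $y$. Follow the arc from there
towards $y$ until the distance is $\ell/2$. This gives a sub-arc of diameter at
least $\ell$ with no bad point. Its image under $P$ contains an unstable arc of
diameter $3\ell$, so the construction can be repeated.

By step 3, $\Psi^{t_1}(x,0,I_R)$ is a short arc whose nearly constant tangent
lies inside the cone. It is therefore unstable, and it reaches diameter $3\ell$
in time $O(\log R)$. Repeating the construction up to time $R$ yields nested
intervals of values of $\varepsilon$. Any value in the last one proves the
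theorem.

Thus time averages along the driven orbit fail to be micro-canonical for
arbitrarily large durations. For suitable forces the entropy registers this
failure. Let $b\ge0$ be supported in $B$, with $b(z)>0$, and take
$H_s=H_0+\alpha sb$ with $\alpha>0$ small. On the surfaces near $\Sigma$ we have
$G_s\le-c<0$ outside $B$. By (\ref{drift}),
\begin{equation}
 \liminf_{\Delta\to\infty}\,\big(S_\Delta(1)-S_\Delta(0)\big)\le-c
\end{equation}
whenever $w_x\ne0$. Negativity of $G_s$ outside $B$ is an open condition on the
path. We saw in Section \ref{hyp} that an arbitrarily small perturbation makes
$w_x\ne0$ almost everywhere. So in every dimension $d\ge2$ there are paths for
which almost every trajectory near $\Sigma$ violates the adiabatic law along some
sequence of durations. We do not know the exact set of limit points when $d>2$.

\section{An example}

Let a particle move freely on a compact surface whose metric is multiplied by
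$e^{2s\varphi}$, the curvature staying negative for $0\le s\le1$. The frozen flows
are Anosov, and
\begin{equation}
 H_s=\tfrac12e^{-2s\varphi(q)}|p|^2,\qquad g_s=-2\varphi H_s,\qquad
 e^S=2\pi E\,{\rm Area}_s .
\end{equation}
A stable vector projects to a non-zero vector normal to the velocity. Hence
$dg_0|_{N^{\rm st}}\ne0$ almost everywhere as soon as $d\varphi\ne0$ almost
everywhere on the surface, which we assume. If the initial curvature is $-1$ and
the speed is one, (\ref{mel}) becomes, up to normalization,
\begin{equation}
 w_x=\int_0^\infty t\,e^{-t}\,\partial_n\varphi(q(t))\,dt ,
\end{equation}
where $\partial_n$ is the derivative normal to the initial geodesic $q(t)$.

Let $\varphi_+(s)$ and $\varphi_-(s)$ be the largest and the smallest mean of
$\varphi$ over invariant measures of the geodesic flow at parameter $s$. Then
(\ref{extreme}) gives
\begin{equation}
 E_\pm(1)=H_0(x)\exp\Big(-2\int_0^1\varphi_\mp(s)\,ds\Big).
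\end{equation}
Guillemin and Kazhdan \cite{GK} proved that a smooth function on such a surface
vanishes if its integral over every closed geodesic does. Since $\varphi$ is not
constant, it follows that $\varphi_-(s)<\varphi_+(s)$.

Theorem \ref{two} now describes an open set of initial points of full measure on
each energy surface. For every point in this set, the product of energy and area
is conserved to any given accuracy, except on an exponentially small part of each
interval $[R,R+1]$ of durations. Within that part, the final energy sweeps out,
in the limit, the whole non-trivial interval $[E_-(1),E_+(1)]$.

Some condition on the initial point is necessary. Suppose that a reflection of
the surface preserves the metric and $\varphi$, and start the particle along a
closed geodesic fixed by the reflection. Then $w_x=0$, and the particle stays on
this curve for every $\Delta$. Its adiabatic invariant is the energy times the
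squared length of the curve, which in general gives a different final energy.

\end{document}
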